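\documentclass{article}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Cod}{\mathrm{Cod}}
\newcommand{\SSy}{\mathrm{SSy}}
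\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rnk}{\mathrm{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\WC}{\mathrm{GBC}^{\mathrm{wc}}}
\newcommand{\KPP}{\mathrm{KP}^{\mathcal{P}}}
\newcommand{\SP}{\Sigma_1^{\mathcal{P}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Rank-initial embeddings of uncountable models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gorbow proved that each countable model of $\GBC$ + ``$\Ord$ is weakly compact'' is the standard system of a rank-cut in an elementary extension, in such a way that the cut is the fixed-point set of automorphisms and of arbitrarily low rank-initial self-embeddings. We prove this for models of any cardinality whose classes have at most $\aleph_1$ generators. We show in $\ZFC$ that $\aleph_1$ is optimal: if the theory is consistent, then it has a model of cardinality $\aleph_2$ that is not a standard system at all.

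For models of $V=L$, the extension and its automorphisms exist without any restriction on size. Whether they exist for $(V_\kappa,V_{\kappa+1})$ whenever $\kappa$ is weakly compact is independent of $\ZFC$, relative to the consistency of such a cardinal. We also extend Friedman's embedding theorem and Gorbow's characterizations of strong rank-cuts beyond countable models.
\end{abstract}

\section{Introduction}

Much of what is known about self-embeddings of models of arithmetic comes from two constructions. Friedman's back-and-forth argument \cite{Fri73} embeds a countable non-standard model onto a proper initial segment of itself. Gaifman's iterated ultrapowers \cite{Gai76} end-extend a model to one with an automorphism that fixes exactly the old elements. Gorbow \cite{Gor20}, building on Enayat \cite{Ena04}, developed both constructions for countable models of set theory and combined them to characterize strong rank-cuts. The present paper determines how far the countability hypothesis can be relaxed.

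We first fix some terminology. A substructure $\cS$ of a model $\cN$ of set theory is {\em rank-initial} if it contains every element whose rank is at most that of one of its own elements. A non-empty proper rank-initial substructure is a {\em rank-cut} if it is {\em topless}, that is, if there is no least ordinal outside it. A rank-cut is {\em strong} if for each function $f\in\cN$ from ordinals to ordinals, the values $f(\xi)\notin\cS$ with $\xi\in\cS$ have a strict lower bound outside $\cS$. These words apply to an embedding when they apply to its image. The {\em standard system} $\SSy_\cS(\cN)$ is $(\cS,\Cod(\cN))$, where $\Cod(\cN)$ consists of the traces on $\cS$ of the elements of $\cN$. A self-embedding $j$ is {\em contractive} outside $\cS$ if $\rnk(j(x))<\rnk(x)$ for all $x\notin\cS$. We abbreviate $\GBC$ + ``$\Ord$ is weakly compact'' to $\WC$.

Let $(\cS,\cA)$ be a countable model of $\WC$. Gorbow's Gaifman-style theorem \cite[Theorem 8.6, Corollaries 8.7 and 8.9]{Gor20} provides $\cN\succ\cS$, in which $\cS$ is a rank-cut with standard system $(\cS,\cA)$, having two further properties:
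\begin{enumerate}[(A)]
\item The self-embeddings of the order $\QQ$ act on $\cN$ by elementary self-embeddings. Those without fixed points act with fixed-point set $\cS$.
\item Below any ordinal outside $\cS$ there is the image of a topless, rank-initial, contractive, elementary self-embedding with fixed-point set $\cS$.
\end{enumerate}

Say that $\cA$ is {\em $\mu$-generated} if all its classes are first-order definable, with set parameters, from some family of at most $\mu$ of them. This puts no bound on the cardinality of $\cS$. Our main result consists of the following two halves.
\begin{itemize}
\item If $(\cS,\cA)\models\WC$ and $\cA$ is $\aleph_1$-generated, then there is such an $\cN$, satisfying both (A) and (B) (Theorem \ref{main}).
\item If $\WC$ is consistent, then it has a model of cardinality $\aleph_2$ that is not the standard system of any proper rank-initial substructure of any model of power Kripke--Platek set theory $\KPP$ (Theorem \ref{sharp}).
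\end{itemize}
Both halves are theorems of $\ZFC$. The first is out of reach of a single iterated ultrapower, since Theorem \ref{sharp} also shows that the required ultrafilter can fail to exist at $\aleph_1$.

Above $\aleph_1$ the answer depends on the sets of the model. If $\cS\models V=L$, or $V=L[a]$ for a set of ordinals $a$, then Theorem \ref{main} needs no hypothesis on $\cA$. It also covers $(V_\kappa,V_{\kappa+1})$ when $\kappa$ is weakly compact and $2^\kappa=\kappa^+$. In these two cases we obtain (A) and a self-embedding as in (B), but we do not prescribe a bound for its image. Theorem \ref{natural} shows that the hypothesis on $2^\kappa$ cannot be omitted.

Gorbow's other principal results are a Friedman-style embedding theorem and two characterizations of strong rank-cuts, one by $\WC$ and one by fixed points. Theorem \ref{transfer} extends all three to models that are countably generated over a cut of any size. Theorem \ref{characterization} identifies the $\aleph_1$-generated models of $\WC$ with the $\aleph_1$-generated standard systems of strong rank-cuts, and with those of fixed-point cuts.

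The closest earlier results on uncountable models of set theory are these. Enayat \cite{Ena04} found theories in a countable language all of whose models have conservative elementary end extensions; our Lemma \ref{countable measured} is a version of that argument. Solovay \cite{Sol97}, in his work on $\mathrm{NFUB}$, started from a weakly compact $\kappa$ in $L$ and built by a transfinite construction a model that codes all constructible subsets of $L_\kappa$ and has an automorphism with fixed-point set $L_\kappa$. Theorem \ref{main} extends this from the full second-order structure on $L_\kappa$ to every model of $\WC+V=L$.

Several of our tools come from arithmetic. Ultrapowers over a cut go back to Kirby and Paris \cite{KP77}, and Enayat \cite{Ena07} iterated them to build automorphisms. Knight and Nadel \cite{KN82} reached standard systems of size $\aleph_1$ by means of chains. Schmerl \cite{Sch14} characterized the families coded in countably generated elementary end extensions of arbitrary models of $\mathrm{PA}$, and in \cite{Sch17} he took up Kossak's proposal to allow $\aleph_1$ generators. Theorem \ref{sharp}(a) has an arithmetical counterpart in \cite{Ena08}. Other borrowed ideas are credited where they are used.

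\section{Motivation}

For a rank-cut $\cS$ of a given model $\cN$, being strong is a first-order property of the pair $(\cN,\cS)$. So the theorem that strong rank-cuts yield models of $\WC$ does not depend on cardinality. The Gaifman-style theorem is the corresponding completeness statement: it says that the axioms of $\WC$ are the only constraint on the standard system of a strong rank-cut or of a fixed-point cut. This is not a first-order assertion, and its known proof uses an ultrafilter that is generic over a countable model.

Yet the intended models of $\WC$ are uncountable. They are the structures $(V_\kappa,V_{\kappa+1})$ with $\kappa$ weakly compact, and for them the ultrafilter exists only if $\kappa$ is measurable. We therefore use many ultrafilters, each measuring part of the classes. They need not cohere with each other, as long as their domains form a chain. The counterexamples exploit the same linearity from the other side: the ordinals above a cut are linearly ordered, and this forces many instances of overspill to hold simultaneously.

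\section{GBC and standard systems}

Our notation follows \cite{Gor20}. We include Global Choice in $\GBC$, and we fix a finite axiomatization of $\WC$. The axiom ``$\Ord$ is weakly compact'' says that every binary class tree of height $\Ord$ has a class branch. $\SP$ refers to the Takahashi hierarchy. In a model $(\cS,\cA)$, classes are identified with subsets of $\cS$. The {\em slices} and {\em columns} of a class $R$ are
\[
R_a=\{x\mid\langle a,x\rangle\in R\},\qquad R[\gamma]=\{a\mid\langle a,\gamma\rangle\in R\}.
\]

A {\em subsystem} of $\cA$ is a family $\cB\subseteq\cA$ with $(\cS,\cB)\models\GBC$. The language $\cL_\cB$ has, besides $\in$, constants for the elements of $\cS$ and predicates for the classes in $\cB$. A {\em $\cB$-extension} of $\cS$ is an $\cL_\cB$-elementary extension in which $\cS$ is a rank-cut. It satisfies the schemata of $\ZFC$ for all $\cL_\cB$-formulae. Unless a language is named, ``elementary'' and ``isomorphic'' refer to $\in$ alone. For elementary submodels of a model of $\ZFC$, being rank-initial is the same as being closed downwards under $\in$.

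A model $\cM$ is {\em countably generated over} $\cS$ if there are functions $f_n\in\cM$, for $n<\omega$, such that each element of $\cM$ is $f_n(s)$ for some $n$ and some $s\in\cS$.

Here are the three results of Gorbow mentioned in the introduction, in the form in which we use them.

\begin{thm}[{\cite[Theorem 7.2 with Lemma 7.3; Theorems 9.1 and 9.5]{Gor20}}]\label{Gorbow}
Let $\cM$ and $\cN$ be countable and non-standard.
\begin{enumerate}[{\normalfont (a)}]
\item Suppose that $\cM,\cN\models\KPP+\SP\textnormal{-Separation}$ have a common rank-cut $\cS$. There is a proper rank-initial embedding $\cM\to\cN$ fixing $\cS$ pointwise iff $\SSy_\cS(\cM)=\SSy_\cS(\cN)$ and every $\SP$-sentence with parameters in $\cS$ that is true in $\cM$ is true in $\cN$.
\item A rank-cut $\cS$ of $\cM\models\KPP+\textnormal{Choice}$ is strong and contains $\omega^\cM$ iff $\SSy_\cS(\cM)\models\WC$.
\item For a proper rank-initial substructure $\cS$ of $\cM\models\KPP+\SP\textnormal{-Separation}+\textnormal{Choice}$, the following are equivalent: $\cS$ is a $\SP$-elementary strong rank-cut; $\cS=\Fix(i)$ for a rank-initial self-embedding $i$; $\cS=\Fix(i)$ for a proper rank-initial self-embedding $i$ that is contractive outside $\cS$.
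\end{enumerate}
\end{thm}

By {\em overspill} we mean that a formula true of all ordinals in a rank-cut $\cS$ is true of all ordinals up to some $\nu\notin\cS$. This holds for all formulae in a $\cB$-extension, and for $\Delta_1^{\mathcal P}$-formulae in a model of $\KPP$. For $r\in\cM$ and an ordinal $c$ of $\cM$, put
\[
r[c]=\{a\in\cS\mid\cM\models\langle a,c\rangle\in r\}\in\Cod(\cM).
\]

\begin{lemma}\label{columns}
Let $\cS$ be a rank-cut of $\cM\models\KPP$ with $\SSy_\cS(\cM)\models\GBC$, and let $r\in\cM$ code the class $R$. There is an ordinal $\nu\notin\cS$ such that for every ordinal $c\le\nu$ outside $\cS$ and every $b\in\cS$,
\[
r[c]\cap b=R[\gamma]\cap b\quad\text{for unboundedly many }\gamma\in\Ord^\cS.
\]
\end{lemma}
\begin{proof}
Let $l$ code the class of triples $\langle b,y,\eta\rangle$ such that $\eta$ is an ordinal and $R[\gamma]\cap b\neq y$ for all $\gamma\ge\eta$ in $\cS$. The formula
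\[
\forall\langle b,y,\eta\rangle\in l\cap V_c\,.\ \{a\in b\mid\langle a,c\rangle\in r\}\neq y
\]
holds for all ordinals $c\in\cS$, hence for all $c$ up to some $\nu\notin\cS$. If $c\le\nu$ is outside $\cS$ and $b\in\cS$, then $y=r[c]\cap b$ is a set of $\cS$, and no triple $\langle b,y,\eta\rangle$ with $\eta\in\cS$ belongs to $l$.
\end{proof}

\section{Iterated ultrapowers}

\begin{dfn}
Let $(\cS,\cB)\models\GBC$. A {\em measure} on $\cB$ is an ultrafilter $\cU$ on the classes of ordinals in $\cB$ that contains all final segments and is
\begin{itemize}
\item {\em complete}: each function in $\cB$ from $\Ord$ into a set is constant on a member of $\cU$;
\item {\em iterable}: $\{a\mid R_a\in\cU\}\in\cB$ for each $R\in\cB$.
\end{itemize}
If there is a measure on $\cB$, then $\cB$ is {\em measured}.
\end{dfn}

We write $\forall^\cU\alpha\,.\,\phi$ for $\{\alpha\mid\phi\}\in\cU$. By iterability, formulae involving $\forall^\cU$ define classes in $\cB$. By completeness, $\forall^\cU$ commutes with bounded quantifiers. A measured $\cB$ satisfies $\WC$: given a binary tree of height $\Ord$, choose a node $t_\gamma$ of each length $\gamma$, and take the nodes $t$ such that $\forall^\cU\gamma\,.\,t\subseteq t_\gamma$.

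\begin{thm}[{\cite{Ena04}; see \cite[Theorem 8.1]{Gor20}}]\label{Enayat}
If $(\cS,\cA)\models\WC$ is countable, then $\cA$ is measured.
\end{thm}

\begin{lemma}\label{countable measured}
If $(\cS,\cA)\models\WC$, then each countable $\cX\subseteq\cA$ is contained in a countably generated measured subsystem.
\end{lemma}
\begin{proof}
Take a countable $(\cS_0,\cA_0)\preceq(\cS,\cA)$ with $\cX\subseteq\cA_0$, and a measure $\cU_0$ on it. The family $\cB=\{R_a\mid R\in\cA_0,\ a\in\cS\}$ is the closure of $\cA_0$ under definability with set parameters, so it is a countably generated subsystem. For $R\in\cA_0$, let $dR\in\cA_0$ be the class that is $\{a\mid R_a\in\cU_0\}$ in the countable model. Put
\[
\cU=\{R_a\mid R\in\cA_0,\ a\in\cS,\ a\in dR\}.
\]
The sentence $\forall a,b\,.\,(R_a=R'_b\to(a\in dR\leftrightarrow b\in dR'))$ holds in the countable model, hence in $(\cS,\cA)$. So $R_a\in\cU$ iff $a\in dR$. The ultrafilter axioms and the condition on final segments transfer in the same way.

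Given $R\in\cA_0$, define $R',R''\in\cA_0$ by $R'_{\langle a,y\rangle}=\{\xi\mid\langle\xi,y\rangle\in R_a\}$ and $R''_{\langle a,x\rangle}=(R_a)_x$. Completeness follows by transferring ``whenever $R_a$ is a function from $\Ord$ into a set, $\langle a,y\rangle\in dR'$ for some $y$''. Iterability holds because $\{x\mid(R_a)_x\in\cU\}=(dR'')_a$.
\end{proof}

For the rest of this section, $\cU$ is a measure on $\cB$.

\begin{constr}\label{iterated}
The iterated ultrapower $\cK=\cK_\cU$ along $\QQ$ is defined as in \cite[\S 8]{Gor20}; the definition makes no use of countability. It is the $\cL_\cB$-elementary extension of $\cS$ with distinguished ordinals $c_l$, for $l\in\QQ$, in which every element is $F(c_{l_1},\dots,c_{l_n})$ for some function $F\in\cB$, and in which, for $l_1<\dots<l_n$,
\[
\cK\models\phi(c_{l_1},\dots,c_{l_n})\ \Leftrightarrow\ \forall^\cU\alpha_1\cdots\forall^\cU\alpha_n\,.\,\phi(\alpha_1,\dots,\alpha_n).
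\]
For $A\subseteq\QQ$, let $\cG(A)$ be the $\cL_\cB$-elementary submodel of elements that can be written with indices from $A$. Thus $\cG(\varnothing)=\cS$. Let $\End(\QQ)$ be the monoid of self-embeddings of the order $\QQ$. Each $u\in\End(\QQ)$ induces an $\cL_\cB$-elementary self-embedding $\cG(u)$ of $\cK$, sending $c_l$ to $c_{u(l)}$.
\end{constr}

\begin{lemma}\label{K}
The model $\cK$ has the following properties.
\begin{enumerate}[{\normalfont (a)}]
\item If $D$ is an initial segment of $\QQ$, $x\in\cG(A)$, $y\in\cG(D)$ and $\cK\models x\in y$, then $x\in\cG(A\cap D)$. Hence $\cG(D)$ is rank-initial. Its ordinals are below $c_l$ for each $l\notin D$.
\item $\cK$ is a $\cB$-extension, the $c_l$ are coinitial in $\Ord^\cK\setminus\cS$, and $\Cod(\cK)=\cB$.
\item If $A,A'$ are finite and disjoint, then $\cG(A)\cap\cG(A')=\cS$.
\item Let $\sqsubseteq$ be a linear preorder of the universe, belonging to $\cB$, with no strictly descending $\omega$-sequence in $\cS$. If $u(l)\le l$ for all $l$, then $\cK\models\cG(u)(k)\sqsubseteq k$ for all $k$.
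\item If $\cB$ is countably generated, then $\cK$ is countably generated over $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x=F(c_{l_1},\dots,c_{l_n})$ with $l_1<\dots<l_n$ in $A$ and $l_n\notin D$. Let $F'(\vec\alpha)$ be the $z$ such that $\forall^\cU\beta\,.\,F(\vec\alpha,\beta)=z$, or $0$ if there is none. The indices needed for $y$ are below $l_n$. So for almost all values of the constants with smaller index, $F(\vec\alpha,\beta)$ lies in a fixed set for almost all $\beta$. By completeness $x=F'(c_{l_1},\dots,c_{l_{n-1}})$. Repeat until all indices are in $D$. The last assertion holds because $\cU$ contains the final segments.

(b) If $l$ is below the finite set $A$, then by (a) each ordinal of $\cG(A)$ that is at most $c_l$ lies in $\cS$. This gives coinitiality, so $\cS$ is a rank-cut. A class $X\in\cB$ is coded by $X^\cK\cap V_{c_0}$. The trace of $F(\vec c\,)$ is $\{s\mid\forall^\cU\vec\alpha\,.\,s\in F(\vec\alpha)\}\in\cB$.

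(c) Let $x$ be in the intersection, and suppose that $l=\max(A\cup A')$ is in $A$. By (a), with $D=\QQ_{<l}$ and $y=\{x\}$, we get $x\in\cG(A\setminus\{l\})$. Use induction on $|A\cup A'|$.

(d) Let $k=F(c_{l_1},\dots,c_{l_n})$. We can lower the indices $l_m$ to $u(l_m)$ one at a time, from left to right, keeping the tuple increasing. If some step strictly raised the value, then for some $\vec\alpha$,
\[
\forall^\cU\beta\,\forall^\cU\beta'\,\forall^\cU\vec\gamma\,.\ F(\vec\alpha,\beta',\vec\gamma)\sqsubset F(\vec\alpha,\beta,\vec\gamma).
\]
Recursion in $(\cS,\cB)$ then gives a sequence $\langle\beta_m\mid m\in\omega\rangle\in\cS$ such that
\[
\forall m\in\omega\ \forall^\cU\vec\gamma\,.\ F(\vec\alpha,\beta_{m+1},\vec\gamma)\sqsubset F(\vec\alpha,\beta_m,\vec\gamma).
\]
Commuting the quantifiers produces a descending sequence in $\cS$.

(e) There are countably many $R\in\cB$ whose slices exhaust $\cB$. For each of them and each tuple $\vec c$, take the function $a\mapsto R_a(\vec c\,)$ of $\cK$ on $V_{c_0}$, with value $0$ where this is undefined.
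\end{proof}

Toplessness of an embedding need not survive cofinal extensions, so we work with a stronger property that will.

\begin{dfn}
Let $\cS$ be a rank-cut of $\cN\models\ZFC$. A self-embedding $j$ of $\cN$ is {\em non-increasing} if $j(\xi)\le\xi$ for all ordinals $\xi$. It is {\em good} if it is elementary, rank-initial and non-increasing, $\Fix(j)=\cS$, and its image $J$ is {\em separated}: for each function $g\in\cN$ there are ordinals $\alpha\in J$ and $\beta\notin J$ such that no $s\in\cS$ satisfies $\alpha\le g(s)\le\beta$.
\end{dfn}

A good self-embedding is contractive outside $\cS$. Taking $g$ constant shows that it is proper and topless.

\begin{lemma}\label{K embeddings}
If $u\in\End(\QQ)$ has no fixed point, then $\Fix(\cG(u))=\cS$. If $u(l)\le l$ for all $l$, then $\cG(u)$ is non-increasing. For every $\nu\in\Ord^\cK\setminus\cS$, there is a good self-embedding of $\cK$ whose values have rank below $\nu$.
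\end{lemma}
\begin{proof}
If $u$ has no fixed point, then its orbits are strictly monotone. So for finite $A$ there is $n$ with $u^n[A]\cap A=\varnothing$, and the first claim follows from Lemma \ref{K}(c). The second is Lemma \ref{K}(d) for comparison of ranks.

Choose $q\in\QQ$ with $c_q<\nu$ and an irrational $z\in(q-1,q)$. Let $u(l)=l-1$ for $l\le q$, and let $u$ map $\QQ_{>q}$ isomorphically onto $\QQ\cap(q-1,z)$. Then $u(l)<l$ for all $l$, and the image of $\cG(u)$ is $\cG(\QQ_{<z})$, which is rank-initial and bounded by $c_q$. Given a function $g\in\cG(A)$ with $A$ finite, choose rationals $l<z<l'$ with $A\cap[l,l']=\varnothing$. If $s\in\cS$ and $g(s)\le c_{l'}$, then $g(s)\in\cG(\QQ_{<l})$ by Lemma \ref{K}(a), so $g(s)<c_l$. Thus the image is separated.
\end{proof}

We shall twice need to regard $\cS$ as a level of a larger model. Extensions with a least new ordinal are used for a related purpose in \cite{Ena04}.

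\begin{lemma}\label{topped}
For each $X\in\cB$ there is $\cH\models\ZFC$, with inaccessible cardinals $\delta<\gamma$ and a set $x\subseteq V_\gamma$, such that the members of $V_\delta^\cH$ are exactly the elements of $\cS$, every subset of $V_\delta$ in $\cH$ is a class of $\cB$, and $(\cS,X)\prec(V_\gamma,x)^\cH$. Moreover, $|\cH|=|\cS|$, and $\delta$ and $\gamma$ are limits of inaccessibles.
\end{lemma}
\begin{proof}
Let $\nu<\theta$ be ordinals of $\cK$ outside $\cS$, with $\theta$ a limit, and let $p\in V_\theta$. Inside $\cK$, choose Skolem functions for $V_\theta$, and let $h(n,s)$ be the value of the $n$-th Skolem term at $(s,p,\nu)$, for $n\in\omega$ and $s\in V_\nu$. The values of $h$ at arguments in $\cS$ form a model $\cH\preceq V_\theta^\cK$ containing $\cS\cup\{p,\nu\}$.

The relation $h(q)\in h(q')$ on $\cS$ is in $\cB$. So is the class of $q$ such that $h(q)\in\cS$, being the domain of the trace of $h$. If $\cH$ had no least ordinal outside $\cS$, then Global Choice would give an $\omega$-sequence in $\cS$ along which $h$ descends, contradicting Foundation in $\cK$. Let $\delta\le\nu$ be that least ordinal. The members of $V_\delta$ in $\cH$ are then the elements of $\cS$, and its subsets in $\cH$ are coded in $\cK$. By Replacement in $(\cS,\cB)$, $\delta$ is inaccessible in $\cH$, and hence in $\cK$.

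Carry this out first with $p=X^\cK\cap V_\nu$, and call the resulting cardinal $\gamma$. With $x=X^\cK\cap V_\gamma$, the elementarity of the hull gives $(\cS,X)\prec(V_\gamma,x)^\cK$. Since $\cS\prec\cK$ and $\gamma\notin\cS$, both $\cS$ and $\cK$ have unboundedly many inaccessibles. Now carry it out again with $\nu<\gamma$, with $\theta>\gamma$ inaccessible, and with $p=\langle\gamma,x\rangle$.
\end{proof}

\section{Embeddings between countably generated models}

\begin{thm}[Friedman-style]\label{transfer}
Part {\normalfont (b)} of Theorem \ref{Gorbow} holds in all cardinalities. Parts {\normalfont (a)} and {\normalfont (c)} hold for models of any cardinality that are countably generated over $\cS$. The implications in {\normalfont (a)} and {\normalfont (c)} from the existence of an embedding to the conditions on $\cS$ hold without this hypothesis.
\end{thm}
\begin{proof}
The first and last assertions follow from the L\"owenheim--Skolem theorem, applied to the structure consisting of the models, $\cS$, and the embedding if there is one.

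Assume the conditions on $\cS$ in (a). Take a countable $(\cM_0,\cN_0,\cS_0)\preceq(\cM,\cN,\cS)$ containing the generating functions. The conditions are first-order, so Theorem \ref{Gorbow} gives a proper rank-initial $i_0:\cM_0\to\cN_0$ fixing $\cS_0$ pointwise. Define
\[
i(f(s))=i_0(f)(s)\qquad(f\in\cM_0\text{ a function},\ s\in\cS).
\]
For $f,g\in\cM_0$, each of the statements ``$f(s)$ is defined'', $f(s)=s'$, $f(s)=g(s')$ and $f(s)\in g(s')$ is equivalent to the same statement about $i_0(f)$ and $i_0(g)$. This holds for all $s,s'\in\cS_0$, so by elementarity for all $s,s'\in\cS$. Hence $i$ is a well-defined embedding fixing $\cS$ pointwise. An ordinal of $\cN_0$ bounding $i_0$ also bounds $i$.

Suppose that $g\in\cN_0$ and $\rnk(g(s))\le\rnk(i(f(s')))$. Choose $\rho\in\cM_0\setminus\cS$ above $\rnk(f)$. As $i_0$ is rank-initial, $g\cap i_0(V_\rho\times V_\rho)=i_0(h)$ for some function $h\in\cM_0$. Then $g(s)=i(h(s))$. So $i$ is rank-initial.

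For (c), argue in the same way with $\cN=\cM$. The statement that $\rnk(i_0(f)(s))<\rnk(f(s))$ whenever $s\in\cS$ and $f(s)\notin\cS$ transfers as well. So $i$ is contractive outside $\cS$, and $\Fix(i)=\cS$.
\end{proof}

Here countably many generators cannot be replaced by $\aleph_1$. Over a countable model of $\WC$, take the iterated ultrapower along $\QQ+\omega_1$ \cite[Theorem 8.6]{Gor20}. It has cardinality $\aleph_1$ and a strong elementary rank-cut. But its proper rank-initial substructures are countable, so it has no proper rank-initial self-embedding.

The next theorem will do the work that recursive saturation does in \cite[Theorem 7.14]{Gor20}. In order to cover $\omega$-standard models, we replace first-order types by the types of the Scott analysis.

\begin{thm}\label{iso}
Let $(\cS,\cC)\models\GBC$ with $\cC$ measured. If $\cN$ and $\cN'$ are $\cC$-extensions of $\cS$, both countably generated over $\cS$, and $\Cod(\cN)=\Cod(\cN')$, then they are isomorphic by a map fixing $\cS$ pointwise.
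\end{thm}
\begin{proof}
Take $\cH$ and $\delta$ from Lemma \ref{topped}, applied to $\cC$. In $\cH$, by recursion on $\xi<\delta$, define $\tau(\xi,a)$ for finite sequences $a\in V_\delta$ as the quadruple of the sets
\begin{gather*}
\{\langle m,n\rangle\mid a_m\in a_n\},\qquad\{\langle m,n\rangle\mid a_m=a_n\},\qquad\{\langle m,a_m\rangle\mid a_m\in V_\xi\},\\
\{\langle\eta,\tau(\eta,a^\frown b)\rangle\mid\eta<\xi,\ b\in V_\delta\}.
\end{gather*}
By induction, $\tau(\xi,a)$ has rank below $\omega\cdot(\xi+2)$. So $\tau$ is a class of $\cC$. The rank bound and the recursion equation, with $b$ ranging over the universe, hold in $\cN$ and $\cN'$. In particular, for $\xi\in\cS$ the values $\tau(\xi,a)$ lie in $\cS$. For $\eta\le\xi$, the value $\tau(\eta,a)$ is obtained from $\tau(\xi,a)$ by restricting the last two components.

For tuples $a\in\cN$ and $a'\in\cN'$ of the same standard length, let $a\sim a'$ mean that $\tau^\cN(\xi,a)=\tau^{\cN'}(\xi,a')$ for all $\xi\in\Ord^\cS$. The empty tuples are related. Suppose that $a\sim a'$ and $b\in\cN$. The class $\{\langle\eta,\tau^\cN(\eta,a^\frown b)\rangle\mid\eta\in\Ord^\cS\}$ is coded in $\cN$, so it has a code $d\in\cN'$. For each $\xi\in\cS$, agreement at level $\xi+1$ gives
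\[
\cN'\models\exists b'\,\forall\eta\le\xi\,.\ \langle\eta,\tau(\eta,{a'}^\frown b')\rangle\in d.
\]
By overspill this holds for some $\xi\notin\cS$, and a witness satisfies $a^\frown b\sim{a'}^\frown b'$. If $b\in\cS$, then $b'=b$, by the third component. By symmetry $\sim$ is a back-and-forth system, and related tuples satisfy the same formulae with parameters in $\cS$.

Now build sequences $(f_n)_{n<\omega}$ in $\cN$ and $(f'_n)_{n<\omega}$ in $\cN'$, with related initial segments, that include the generating functions of the two models. The map $f_n(s)\mapsto f'_n(s)$ is the required isomorphism.
\end{proof}

\section{Chains of ultrapowers with special self-embeddings}

The following construction enlarges the standard system of a given model while extending all its elementary self-embeddings over $\cS$. It is a set-theoretic form of the ultrapowers of \cite{KP77} and \cite{Ena07}.

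\begin{constr}\label{product}
Let $\cN$ be a $\cC$-extension of $\cS$. Let $\cB\supseteq\Cod(\cN)$ have a measure $\cU$, and let $\cK=\cK_\cU$. For functions $f_1,\dots,f_n\in\cN$ whose domains include $\cS$, and for $\phi\in\cL_\cC$, the class
\[
\|\phi(f_1,\dots,f_n)\|=\{\langle s_1,\dots,s_n\rangle\in\cS\mid\cN\models\phi(f_1(s_1),\dots,f_n(s_n))\}
\]
is coded in $\cN$, so it has an interpretation in $\cK$. The elements of $\cN\otimes\cK$ are pairs $[f,k]$, with $f$ such a function and $k\in\cK$. Equality and the other atomic formulae are interpreted by
\[
\cN\otimes\cK\models\phi([f_1,k_1],\dots,[f_n,k_n])\ \Leftrightarrow\ \cK\models\langle k_1,\dots,k_n\rangle\in\|\phi(f_1,\dots,f_n)\|.\tag{$\dagger$}
\]
The equality axioms hold because $\cK$ is an $\cL_\cB$-elementary extension of $\cS$.

By induction, ($\dagger$) holds for all $\phi\in\cL_\cC$. For the existential step, use Collection and Choice in $\cN$ to find a function $g$, on some $V_\mu\supseteq\cS$, such that $g(\langle\vec s\,\rangle)$ witnesses $\exists y\,.\,\phi(f_1(s_1),\dots,f_n(s_n),y)$ whenever a witness exists. If $\langle\vec k\rangle\in\|\exists y\,.\,\phi\|$ in $\cK$, then $[g,\langle\vec k\rangle]$ is a witness in $\cN\otimes\cK$. The converse and the connectives follow directly from the elementarity of $\cK$.

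Constant functions embed $\cN$, and $k\mapsto[\id,k]$ embeds $\cK$. Both embeddings are $\cL_\cC$-elementary, and they agree on $\cS$. We treat them as inclusions. Then $[f,k]$ is simply the value $f(k)$.

Let $j$ be an elementary self-embedding of $\cN$ fixing $\cS$ pointwise, and let $u\in\End(\QQ)$. Put
\[
(j\otimes u)[f,k]=[j(f),\cG(u)(k)].
\]
For $\in$-formulae $\phi$, the class $\|\phi(\vec f\,)\|$ is unchanged when $j$ is applied to $\vec f$, and $\cG(u)$ preserves it. So $j\otimes u$ is an elementary self-embedding of $\cN\otimes\cK$ extending $j$. The operation respects identities and composition.
\end{constr}

\begin{lemma}\label{step}
In the setting of Construction \ref{product}:
\begin{enumerate}[{\normalfont (a)}]
\item $\cN\otimes\cK$ is a $\cC$-extension and $\Cod(\cN\otimes\cK)=\cB$. It is countably generated over $\cS$ if $\cN$ and $\cK$ are.
\item If $u$ has no fixed point, then $\Fix(j\otimes u)=\Fix(j)$.
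\item If $j$ is non-increasing and $u(l)\le l$ for all $l$, then $j\otimes u$ is non-increasing.
\item If $j$ is good and $u(l)=l-1$, then $j\otimes u$ is good. Its image consists of the elements whose rank is below some ordinal in the image of $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $[f,k]\in k'$, where $k'\in\cK$. The trace of $f$ is a partial function $F\in\cB$. For $s,s'\in\cS$, if $f(s)\in s'$, then $F(s)$ is defined and equals $f(s)$. By ($\dagger$), $[f,k]=F^\cK(k)\in\cK$. So $\cK$ is rank-initial in $\cN\otimes\cK$, and the first assertion follows from Lemma \ref{K}(b). If the $f_n$ generate $\cN$ and the $g_m$ generate $\cK$, then the functions $\langle s,s'\rangle\mapsto f_n(s)(g_m(s'))$ generate $\cN\otimes\cK$.

(b) Let $[f,k]$ be fixed, with $k\in\cG(A)$ and $A$ finite. Choose $n$ with $u^n[A]\cap A=\varnothing$. Applying $j\otimes u$ a total of $n$ times gives $[f,k]=[f',k']$ with $k'\in\cG(u^n[A])$. Fix a global well-ordering in $\cB$. Let $P(s)$ be the least $t\in\cS$ with $f(t)=f(s)$. Let $P'(s')$ be the least $t\in\cS$ with $f(t)=f'(s')$, or $0$ if there is none. Then $P,P'\in\cB$, and $P(s)=P'(s')$ whenever $\langle s,s'\rangle\in\|f=f'\|$. Hence $P(k)=P'(k')$, and this element is in $\cS$ by Lemma \ref{K}(c). So $[f,k]=f(P(k))\in\cN$, where $j\otimes u$ agrees with $j$.

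(c) An ordinal can be written as $[f,k]$ with $f$ ordinal-valued. Let $k'=\cG(u)(k)$. For $s\in\cS$ we have $j(f)(s)=j(f(s))\le f(s)$, so $[j(f),k']\le[f,k']$. The preorder $\|f\le f\|$ has no strictly descending $\omega$-sequence in $\cS$, by Foundation in $\cN$. So $[f,k']\le[f,k]$ by Lemma \ref{K}(d).

(d) By (b) and (c), only the image needs attention. Let $J$ be the image of $j$. A value $(j\otimes u)[f,k]$ has rank below that of $j(f)\in J$. Conversely, let $[g,k]$ have rank below $\rho\in J$; we may assume $\rho\notin\cS$. Define $g':V_\rho\to V_\rho$ in $\cN$ by $g'(x)=g(x)$ if this is defined and in $V_\rho$, and by $g'(x)=0$ otherwise. Then $[g,k]=[g',k]$, and $g'\in J$ by rank-initiality. Since $\cG(u)$ is onto, $[g,k]$ is a value of $j\otimes u$.

Finally, let $G=[g,k]$ be a function. As $J$ is separated, there are $\alpha\in J$ and $\beta\in\cN\setminus J$ such that $\alpha\le g(x)(s)\le\beta$ fails for all $x,s\in\cS$. By ($\dagger$), $\alpha\le G(s)\le\beta$ fails for all $s\in\cS$. Also $\beta$ is outside the image of $j\otimes u$. So that image is separated.
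\end{proof}

To iterate this step we need a chain of measured subsystems. Over $L[a]$, condensation provides one.

\begin{lemma}\label{L}
Let $(\cS,\cA)\models\GBC+V=L[a]$, where $a\in\cS$ is a set of ordinals. The measured subsystems of $\cA$ are linearly ordered by inclusion.
\end{lemma}
\begin{proof}
Fix an infinite $\gamma_0$ with $a\subseteq\gamma_0$. For a class $R$, put
\[
T_\gamma(R)=\{R_q\cap\gamma\mid q\in\omega\times\gamma^{<\omega}\}.
\]
We claim that each class of ordinals $X$ in a measured $\cB$ is a slice of some $R\subseteq(\omega\times\Ord^{<\omega})\times\Ord$ in $\cB$ with the following property: for each $\gamma\ge\gamma_0$ there is $\beta$ such that
\[
T_\gamma(R)=\{w\cap\gamma\mid w\in L_\beta[a]\}.\tag{$\ddagger$}
\]
Let $x$ code $X$ in the iterated ultrapower $\cK$, and let $\theta\notin\cS$ be a cardinal of $\cK$ with $x\in L_\theta[a]$. In $\cK$, let $h(n,p)$ be the element defined over $(L_\theta[a],\in,a)$ by the $n$-th formula from $x$ and the finite sequence of ordinals $p$, or $\varnothing$ if there is none. Let $R\in\cB$ be given by $R_q=h(q)\cap\Ord^\cS$. Then $X$ is a slice of $R$. For $\gamma\ge\gamma_0$ in $\cS$, the set $h[\omega\times\gamma^{<\omega}]$ is the Skolem hull of $\gamma\cup\{x\}$. By condensation in $\cK$, it collapses to $L_\beta[a]$ for some $\beta<\gamma^+$, and so $\beta\in\cS$. The collapse $\pi$ satisfies $\pi(z)\cap\gamma=z\cap\gamma$. This proves ($\ddagger$).

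Suppose that $\cB$ and $\cB'$ are measured and incomparable. Since $\cS$ has a definable bijection between $V$ and $\Ord$, there are classes of ordinals $X\in\cB\setminus\cB'$ and $X'\in\cB'\setminus\cB$. Take $R\in\cB$ and $R'\in\cB'$ for them as in the claim. Then $X$ is not a slice of $R'$, and $X'$ is not a slice of $R$. By Replacement in $(\cS,\cA)$, there are arbitrarily large $\gamma$ such that $X\sd R'_q$ and $X'\sd R_q$ both meet $\gamma$ for all $q\in\omega\times\gamma^{<\omega}$. For a large enough such $\gamma$,
\[
X\cap\gamma\in T_\gamma(R)\setminus T_\gamma(R')\quad\text{and}\quad X'\cap\gamma\in T_\gamma(R')\setminus T_\gamma(R).
\]
But by ($\ddagger$), one of $T_\gamma(R)$ and $T_\gamma(R')$ includes the other.
\end{proof}

\begin{thm}[Gaifman-style]\label{main}
Let $(\cS,\cA)\models\WC$ be of any cardinality, and assume one of the following:
\begin{enumerate}[{\normalfont (i)}]
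\item $\cA$ is $\aleph_1$-generated.
\item $\cS\models V=L[a]$ for a set of ordinals $a\in\cS$.
\item $(\cS,\cA)=(V_\kappa,V_{\kappa+1})$ and $2^\kappa=\kappa^+$.
\end{enumerate}
Then there is $\cN\succ\cS$ such that $\cS$ is a rank-cut of $\cN$, $\SSy_\cS(\cN)=(\cS,\cA)$, and:
\begin{enumerate}[{\normalfont (a)}]
\item There is a monoid embedding $u\mapsto\hat u$ of $\End(\QQ)$ into the elementary self-embeddings of $\cN$ fixing $\cS$ pointwise. In particular it sends automorphisms to automorphisms. If $u$ has no fixed point, then $\Fix(\hat u)=\cS$. If $u(l)<l$ for all $l$, then $\hat u$ is contractive outside $\cS$.
\item $\cN$ has a topless rank-initial elementary self-embedding $j$, contractive outside $\cS$, with $\Fix(j)=\cS$. In case {\normalfont (i)}, for every $\nu\in\Ord^\cN\setminus\cS$ there is such a $j$ whose values have rank below $\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
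We first write $\cA$ as the union of an increasing sequence $(\cB_\alpha)_{\alpha<\lambda}$ of measured subsystems. In case (i), let $\lambda=\omega_1$. By Lemma \ref{countable measured}, choose $\cB_\alpha$ countably generated and containing the $\alpha$-th generator of $\cA$ together with generators for all earlier $\cB_\beta$. In case (iii), do the same for $\kappa^+$ steps along an enumeration of $V_{\kappa+1}$. This is possible because the earlier subsystems contain at most $\kappa$ classes in all, and these are slices of a single class. In case (ii), the measured subsystems cover $\cA$ by Lemma \ref{countable measured} and form a chain by Lemma \ref{L}; take a well-ordered cofinal subchain.

Let $\cK_\alpha$ be the iterated ultrapower by any measure on $\cB_\alpha$. Define
\[
\cN_0=\cK_0,\qquad\cN_\alpha=\Big(\bigcup_{\beta<\alpha}\cN_\beta\Big)\otimes\cK_\alpha\quad(0<\alpha<\lambda),\qquad\cN=\bigcup_{\alpha<\lambda}\cN_\alpha.
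\]
The union of an $\cL_{\cB_0}$-elementary chain of $\cB_0$-extensions is a $\cB_0$-extension, and it codes just the classes coded at some stage. So by Lemma \ref{step}(a) and induction, each $\cN_\alpha$ is defined and is a $\cB_0$-extension with $\Cod(\cN_\alpha)=\cB_\alpha$. Hence $\cN$ is a $\cB_0$-extension with $\Cod(\cN)=\cA$.

(a) Put $u_0=\cG(u)$, $u_\alpha=(\bigcup_{\beta<\alpha}u_\beta)\otimes u$, and $\hat u=\bigcup_\alpha u_\alpha$. The map $u\mapsto\hat u$ is a monoid homomorphism, and the action on $\cN_0$ shows that it is injective. The remaining claims follow by induction from Lemma \ref{K embeddings} and Lemma \ref{step}(b),(c).

(b) The union of a chain of good self-embeddings, each extending the earlier ones as in Lemma \ref{step}(d), is good. Indeed, each instance of a defining condition concerns elements of one stage, and ordinals above the image stay above it. So a good self-embedding of any $\cN_\alpha$ extends, stage by stage, to a good self-embedding of $\cN$, and bounds on its image are preserved. By Lemma \ref{K embeddings}, $\cN_0$ has a good self-embedding.

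In case (i), let $\nu\in\cN_\alpha$ be given. As $\alpha$ is countable, Lemmata \ref{K}(e) and \ref{step}(a) show that $\cN_\alpha$ and $\cK_\alpha$ are countably generated over $\cS$. Both are $\cB_0$-extensions coding exactly $\cB_\alpha$, so they are isomorphic over $\cS$ by Theorem \ref{iso}. Lemma \ref{K embeddings} therefore gives a good self-embedding of $\cN_\alpha$ bounded by $\nu$, which we extend to $\cN$.
\end{proof}

If $\mathbb L$ is a non-empty countable linear order, then the lexicographic product $\mathbb L\times\QQ$ is isomorphic to $\QQ$. So (a) also holds with $\mathbb L$ in place of $\QQ$, for the same $\cN$.

\section{Models that are not standard systems}

By Theorem \ref{main}, a counterexample cannot satisfy $V=L$. We obtain one by class forcing. The aim is to add classes whose columns are correlated in pairs, in a way that cannot be predicted without access to both members of the pair.

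\begin{constr}\label{forcing}
For a finite $F\subseteq\omega$, a condition $p$ of the class forcing $\EE_F$ consists of an ordinal $h^p$, its {\em height}, and functions
\[
e^p:h^p\times h^p\to2^F,\qquad C^p:h^p\to\mathcal P(2^F)\setminus\{\varnothing\}.
\]
Let $q\le p$ if $e^q\supseteq e^p$, $C^q\supseteq C^p$, and $e^q(\rho,\gamma)\in C^p(\rho)$ whenever $\rho<h^p\le\gamma<h^q$. Thus $C^p(\rho)$ restricts the future entries of row $\rho$, and says nothing about its present entries.

Every condition has extensions of arbitrarily large height. The union of a directed set of conditions is a condition below all of them. So over a model of $\GBC$, $\EE_F$ adds no sets and preserves $\GBC$. A generic $g$ determines a matrix $e=\bigcup_{p\in g}e^p$ and the classes
\[
E^i=\{\langle\rho,\gamma\rangle\mid e(\rho,\gamma)(i)=1\}\qquad(i\in F).
\]

For $t\subseteq F$, let $p\res t\in\EE_t$ be obtained by restricting all vectors in $2^F$ to $t$. This map preserves the order. If $q\le p\res t$, then $q=p'\res t$ for some $p'\le p$: lift each new entry of an old row $\rho$ to a member of $C^p(\rho)$, and lift the other new data arbitrarily. So $g$ induces a generic $g\res t$ for $\EE_t$.

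Let $\EE$ be the disjoint union of the $\EE_F$, with a greatest element added.
\end{constr}

The next lemma is Silver's argument for making weak compactness indestructible (see \cite{Kun78,Cum10}), carried out in $\WC$.

\begin{lemma}\label{Silver}
Every countable $(\cS_0,\cA_0)\models\WC$ has a class generic extension $(\cS_1,\cA_1)\models\GBC$ such that $(\cS_1,\cA_1[g])\models\WC$ for every finite $F$ and every generic $g\subseteq\EE_F$.
\end{lemma}
\begin{proof}
Let $\PP$ be the Easton support iteration of length $\Ord$ that forces at each inaccessible $\delta$ with the conditions of $\EE$ of height below $\delta$, and is trivial elsewhere. Let $\RR=\PP*\dot\EE$. We use the following standard facts about such iterations \cite{Rei06,Cum10}.
\begin{itemize}
\item $\PP$ and $\RR$ preserve $\GBC$ and satisfy the forcing theorem. The forcing relation for a first-order formula is first-order definable from the class names in it.
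\item In $\ZFC$, let $\delta$ be an inaccessible limit of inaccessibles. Then $\RR^{V_\delta}$ is dense in $\PP_{\delta+1}$, the $V_\delta$ of the extension is the corresponding extension of $V_\delta$, and the stages after $\delta$ add no subsets of $\delta$.
\end{itemize}
Let $(\cS_1,\cA_1)$ be the extension by a generic $G\subseteq\PP$. For $g$ as in the statement, $G*g$ is $\RR$-generic. Let $T$ be a binary tree of height $\Ord$ in $\cA_1[g]$, with name $\dot T\in\cA_0$, and let $r_0\in G*g$ force that it is such a tree.

By Theorem \ref{Enayat}, Lemma \ref{topped} applies to $X=\dot T$. We obtain a countable $\cH$, with $\delta<\gamma$ and $x$. The subsets of $V_\delta$ in $\cH$ are in $\cA_0$, so $G*g$ is $\PP_{\delta+1}$-generic over $\cH$. Extend it to a $\PP_\gamma$-generic $G'$ over $\cH$. The union of $g$ is a condition of height $\delta$. Choose a generic $g'$ for stage $\gamma$ that contains it. Then every condition of $G*g$ belongs to $G'*g'$.

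Since $(\cS_0,\dot T)\prec(V_\gamma,x)^\cH$, the condition $r_0$ forces over $V_\gamma$ that $x$ names a binary tree of height $\gamma$. Let $b$ be a node of length $\delta$ in the value of $x$ under $G'*g'$. Then $b\in\cH[G*g]$. So $b$ has a name in $\cH$ that is a subset of $V_\delta$, whence $b\in\cA_1[g]$. Each proper initial segment of $b$ has a name $\sigma\in\cS_0$. If it were not in $T$, some $r\in G*g$ would force $\sigma\notin\dot T$. By elementarity $r$ would force $\sigma\notin x$, which is impossible. So $b$ is a branch of $T$.
\end{proof}

\begin{lemma}\label{system}
Assume that $\WC$ is consistent, and let $I$ be an infinite set. There are $\cS\models\neg\mathrm{Con}(\WC)$, families $\cA_t$ for finite $t\subseteq I$, and classes $E^i\in\cA_{\{i\}}$ for $i\in I$, such that:
\begin{enumerate}[{\normalfont (a)}]
\item $(\cS,\cA_t)\models\WC$ has cardinality $|I|$, and $\cA_t\subseteq\cA_{t'}$ whenever $t\subseteq t'$.
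\item Suppose that $i\ne j$, $j\notin t$, $i\notin t'$, $Y\in\cA_t$ and $Y'\in\cA_{t'}$. Then there is $\rho\in\Ord^\cS$ such that for all sufficiently large $\gamma\in\Ord^\cS$,
\[
\rho\in(E^i\sd E^j)[\gamma]\ \Leftrightarrow\ \rho\notin Y\sd Y'.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Apart from the cardinality, the requirements form a first-order theory, with predicates for the $\cA_t$ and constants for the $E^i$. By compactness and L\"owenheim--Skolem, it is enough to meet them when $I$ is replaced by a finite $F\subseteq\omega$.

By the second incompleteness theorem, $\WC+\neg\mathrm{Con}(\WC)$ has a countable model. Extend it to $(\cS_1,\cA_1)$ by Lemma \ref{Silver}, which does not change its arithmetic. Take a generic $g\subseteq\EE_F$, and put $\cS=\cS_1$ and $\cA_t=\cA_1[g\res t]$, with the $E^i$ of Construction \ref{forcing}. Only (b) remains to be checked.

Let $\dot Y$ be an $\EE_t$-name for $Y$, and $\dot Y'$ an $\EE_{t'}$-name for $Y'$. Given $p\in\EE_F$, let $\rho=h^p$. Extend $p$ to a condition with $C(\rho)=2^F$. Extend this further to a condition $q$ such that $q\res t$ decides $\rho\in\dot Y$ and $q\res t'$ decides $\rho\in\dot Y'$. Form $q^*$ from $q$ by changing only $C^q(\rho)$, to
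\[
\{v\mid v(i)=v(j)\}\ \text{ if the decisions differ},\qquad\{v\mid v(i)\neq v(j)\}\ \text{ if they agree}.
\]
Then $q^*\le p$, because $p$ does not mention row $\rho$. Since $j\notin t$ and $i\notin t'$, both displayed sets project onto $2^t$ and onto $2^{t'}$. So $q^*\res t=q\res t$ and $q^*\res t'=q\res t'$, and the decisions stand. Thus $q^*$ forces the equivalence in (b) for all $\gamma\ge h^q$. Such conditions are dense, so $g$ contains one.
\end{proof}

Part (a) of the next lemma is the classical existence of a free pair for a set mapping. Part (b) is where $\aleph_2$ enters.

\begin{lemma}\label{free}
\begin{enumerate}[{\normalfont (a)}]
\item If $I$ is uncountable and $t(i)$ is finite for each $i\in I$, then there are distinct $i,j\in I$ with $j\notin t(i)$ and $i\notin t(j)$.
\item Let $|I|\ge\aleph_2$ and let $O$ be a linear order. Suppose given $\nu_{ij}\in O$ for each pair $\{i,j\}\subseteq I$, and a finite set $t_c(i)$ for each $c\in O$ and $i\in I$. Then there are $i\ne j$ and $c\le\nu_{ij}$ with $j\notin t_c(i)$ and $i\notin t_c(j)$.
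\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take a countably infinite $D\subseteq I$, then $j\notin D\cup\bigcup_{i\in D}t(i)$, and then $i\in D\setminus t(j)$.

(b) Take $D\subseteq I$ of size $\aleph_1$, and let $O_0$ be the set of $\nu_{ij}$ with $i,j\in D$. If $O_0$ has a lower bound $c$, apply (a) to $t_c$ on $D$. Otherwise $O_0$ is coinitial in $O$. As $|O_0|\le\aleph_1$, there is $j\in I\setminus D$ outside all $t_c(i)$ with $c\in O_0$ and $i\in D$. The sets $\{i\in D\mid c\le\nu_{ij}\}$, for $c\in O_0$, form a chain with union $D$. A chain of finite sets has a countable union, so for some $c\in O_0$ this set is infinite. Choose $i$ in it outside $t_c(j)$.
\end{proof}

\begin{thm}\label{sharp}
Assume that $\WC$ is consistent.
\begin{enumerate}[{\normalfont (a)}]
\item There is $(\cS,\cA)\models\WC$ of cardinality $\aleph_1$ with no $\cA$-extension $\cN$ such that $\Cod(\cN)=\cA$. In particular, $\cA$ is not measured.
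\item There is $(\cS,\cA)\models\WC$ of cardinality $\aleph_2$ such that no $\cM\models\KPP$ has $\cS$ as a proper rank-initial substructure with $\SSy_\cS(\cM)=(\cS,\cA)$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Lemma \ref{system} with $|I|=\aleph_1$ for (a), and with $|I|=\aleph_2$ for (b). Let $\cA=\bigcup_t\cA_t$. Any finitely many classes of $\cA$ lie in one $\cA_t$, so $(\cS,\cA)\models\WC$.

(a) Given such an $\cN$, fix an ordinal $c\notin\cS$. Each $Y^i=\{\rho\in\cS\mid\cN\models\langle\rho,c\rangle\in E^i\}$ lies in some $\cA_{t(i)}$. Take $i,j$ from Lemma \ref{free}(a), and take $\rho$ from Lemma \ref{system}(b) for $Y^i$ and $Y^j$. By elementarity, the equivalence there holds in $\cN$ at $\gamma=c$. It then says that $\rho\in Y^i\sd Y^j$ iff $\rho\notin Y^i\sd Y^j$.

(b) Suppose that $\cM$ is such a model. If there were a least ordinal $\delta\notin\cS$, then $(V_\delta,V_{\delta+1})$ would be a set model of $\WC$ in $\cM$. So $\mathrm{Con}(\WC)$ would hold in $\cM$, and hence in $\cS$, which it does not. Thus $\cS$ is a rank-cut.

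Let $O=\Ord^\cM\setminus\cS$, and choose codes $e^i\in\cM$ for the $E^i$. For $c\in O$, choose a finite $t_c(i)$ with $e^i[c]\in\cA_{t_c(i)}$. Let $\nu_{ij}$ be given by Lemma \ref{columns} for the code $e^i\sd e^j$ of $E^i\sd E^j$. Take $i,j,c$ from Lemma \ref{free}(b). By Lemma \ref{system}(b) there is $\rho$ at which the class
\[
e^i[c]\sd e^j[c]=(e^i\sd e^j)[c]
\]
differs from $(E^i\sd E^j)[\gamma]$ for all sufficiently large $\gamma\in\cS$. Since $c\le\nu_{ij}$, this contradicts Lemma \ref{columns} with $b=\{\rho\}$.
\end{proof}

The models just constructed are $\omega$-non-standard and satisfy little comprehension. We now show, by a different argument, that even the full structure $(V_\kappa,V_{\kappa+1})$ can be a counterexample. The last case of the proof combines Baumgartner's bound on almost disjoint families \cite{Bau76} with the method of almost disjoint functions of Jech and Prikry \cite{JP79}.

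\begin{thm}\label{natural}
Let $\kappa$ be the least weakly compact cardinal of $L$. There is a set generic extension of $L$ in which $\kappa$ is weakly compact, but $(V_\kappa,V_{\kappa+1})$ is not the standard system of a rank-cut of any model of $\KPP$.
\end{thm}
\begin{proof}
Over $L$, add a Cohen subset to each inaccessible below $\kappa$ by an Easton support iteration, and then add $\kappa^{+4}$ Cohen subsets of $\kappa$. This forcing is $\kappa^+$-c.c., preserves cardinals and $\mathrm{GCH}$ below $\kappa$, and makes $2^\kappa=\kappa^{+4}$. By Silver's theorem, $\kappa$ remains weakly compact (see \cite{Kun78,Cum10}). Work in the extension. There $0^\sharp$ does not exist. No cardinal below $\kappa$ is weakly compact, since it would be so in $L$.

Suppose that $V_\kappa$ is a rank-cut of $\cM\models\KPP$ and that $\cM$ codes all its subsets. Let $(c_\xi)_{\xi<\lambda}$ be decreasing and coinitial in $\Ord^\cM\setminus V_\kappa$, with $\lambda$ infinite and regular.

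\medskip
{\em Case 1: $\lambda\le\kappa$.} Fix $\mu\in\{\omega,\omega_1\}\setminus\{\lambda\}$. Choose increasing subsystems $\cB_\eta$ of size $\kappa$, relations $R^\eta$, and codes $r^\eta$ for them, for $\eta\le\mu$, such that:
\begin{itemize}
\item the slices of $R^\eta$ are exactly the subsets of $\kappa$ in $\cB_\eta$;
\item for $\eta<\mu$, the classes $R^\eta$ and $r^\eta[c_\xi]$, for all $\xi<\lambda$, belong to $\cB_{\eta+1}$;
\item $\cB_\mu=\bigcup_{\eta<\mu}\cB_\eta$.
\end{itemize}
For each $\eta<\mu$, apply Lemma \ref{columns} to the relation that lists the slices of $R^\eta$ and of $R^\mu$ side by side, with the code formed in the same way from $r^\eta$ and $r^\mu$. Its conclusion holds at $c_\xi$ for all large $\xi$. As $\mu\neq\lambda$ are regular, one $\xi$ works for all $\eta$ in a cofinal set $Z\subseteq\mu$. Put
\[
\cU=\{R^\mu_a\mid a\in r^\mu[c_\xi]\}.
\]
For $\eta\in Z\cup\{\mu\}$, the lemma shows that $R^\eta_a\in\cU$ iff $a\in r^\eta[c_\xi]$. It also shows that on any family of fewer than $\kappa$ subsets of $\kappa$ in $\cB_\mu$, $\cU$ agrees with the principal ultrafilter at $\gamma$ for unboundedly many $\gamma<\kappa$. So $\cU$ is a complete ultrafilter containing the final segments, and any countably many of its members have a common element. It is iterable: if $R\in\cB_\eta$ with $\eta\in Z$, then
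\[
\{x\mid R_x\in\cU\}=\{x\mid\exists a\in r^\eta[c_\xi]\,.\,R_x=R^\eta_a\}\in\cB_{\eta+1}.
\]
Thus $\cU$ is a measure, and the ultrapower $\cG(\{0\})$ is well-founded. In its transitive collapse, the subsets of $V_\kappa$ are the members of $\cB_\mu$. Since $(V_\kappa,\cB_\mu)\models\WC$, $\kappa$ is weakly compact there. By elementarity there is a weakly compact cardinal in $V_\kappa$, a contradiction.

\medskip
From now on $\lambda>\kappa$. Fix a code $\hat X$ for each $X\subseteq\kappa$, and put $\cU_\xi=\{X\mid\cM\models c_\xi\in\hat X\}$. We claim:
\begin{quote}
($*$) If $\cX\subseteq\mathcal P(\kappa)$ and $|\cX|<\kappa$, then for all sufficiently large $\xi<\lambda$ there are unboundedly many $\gamma<\kappa$ with $\cU_\xi\cap\cX=\{X\in\cX\mid\gamma\in X\}$.
\end{quote}
List $\cX$ as $(X_\eta)_{\eta<\beta}$ with $\beta<\kappa$, and let $r$ code the relation with these slices. By overspill, for each $\eta$ we have $c_\xi\in\hat X_\eta\Leftrightarrow\eta\in r[c_\xi]$ for all large $\xi$. As $\beta<\lambda$, this holds for all $\eta$ at once when $\xi$ is large. Now apply Lemma \ref{columns} with $b=\beta$.

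\medskip
{\em Case 2: $\lambda>\kappa^+$.} The set $\mathcal P(\kappa)\cap L$ has only $\kappa^+$ subfamilies of size below $\kappa$, so one $\xi$ satisfies ($*$) for all of them. Then $\cU_\xi\cap L$ is a non-principal ultrafilter on $\mathcal P(\kappa)\cap L$ in which any fewer than $\kappa$ members have a common element. Its ultrapower gives a non-trivial elementary embedding $L\to L$. By Kunen's theorem \cite[Theorem 18.20]{Jec03}, $0^\sharp$ exists, a contradiction.

\medskip
{\em Case 3: $\lambda=\kappa^+$.} By ($*$), $X\mapsto\{\xi\mid X\in\cU_\xi\}$ induces a Boolean homomorphism from $\mathcal P(\kappa)$ to $\mathcal P(\kappa^+)$ modulo bounded sets. Its kernel is a proper $\kappa$-complete ideal containing the bounded subsets of $\kappa$. Call the members of the kernel {\em null}, and the other subsets of $\kappa$ {\em positive}.

There are no $\kappa^{+3}$ positive sets with pairwise null intersections. Otherwise some condition would force that $\dot A_i$, for $i<\kappa^{+3}$, are unbounded subsets of $\kappa^+$ with pairwise bounded intersections. By the chain condition, there is in $L$ a function assigning to each pair a bound below $\kappa^+$ forced by that condition. By the Erd\H{o}s--Rado theorem in $L$, one bound works for all pairs from a set of size $\kappa^{++}$. This yields $\kappa^{++}$ disjoint non-empty subsets of $\kappa^+$, which is absurd.

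Call $f:\kappa\to\kappa$ {\em large} if each of its fibres is null. The identity is large. We show that for each large $f$ there is a large $f'$ with $f'<f$ outside a null set. By countable completeness, repeating this $\omega$ times gives a descending sequence of ordinals, and so finishes the proof.

A large $f$ exceeds any given $\beta<\kappa$ outside a null set. In particular we may assume that all its values are infinite. For infinite $\alpha<\kappa$, use $\mathrm{GCH}$ to fix a well-ordering $\le_\alpha$ of $\mathcal P(\alpha)$ and injections $k_{\alpha,y}:\{x\mid x\le_\alpha y\}\to\alpha$ for all $y\subseteq\alpha$. For $X,Y\subseteq\kappa$ define the partial function
\[
f_{X,Y}(\gamma)=k_{f(\gamma),\,Y\cap f(\gamma)}\big(X\cap f(\gamma)\big).
\]
At each $\gamma$, at least one of $f_{X,Y}$ and $f_{Y,X}$ is defined, with value below $f(\gamma)$. If $X\neq X'$, then $f_{X,Y}$ and $f_{X',Y}$ take a common value only where $f(\gamma)\le\min(X\sd X')$, which is a null set. So by the bound on families of positive sets, applied to each of the $\kappa$ possible values, the set
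\[
B(Y)=\{X\mid f_{X,Y}\text{ has a positive fibre}\}
\]
has size at most $\kappa^{++}$. Take $\cX\subseteq\mathcal P(\kappa)$ of size $\kappa^{+3}$. Since $2^\kappa=\kappa^{+4}$, there is $Y\notin\bigcup_{X\in\cX}B(X)$. Take $X\in\cX\setminus B(Y)$. Then all fibres of $f_{X,Y}$ and $f_{Y,X}$ are null. Let $f'$ be $f_{X,Y}$ where this is defined, and $f_{Y,X}$ elsewhere.
\end{proof}

\section{Geometric results}

\begin{thm}\label{characterization}
For $(\cS,\cA)\models\GBC$, consider the following statements.
\begin{enumerate}[{\normalfont (a)}]
\item $(\cS,\cA)\models$ ``$\Ord$ is weakly compact''.
\item $(\cS,\cA)$ is the standard system of a strong rank-cut of a model of $\KPP+\textnormal{Choice}$.
\item There is $\cN\models\ZFC$ with $\SSy_\cS(\cN)=(\cS,\cA)$, in which $\cS$ is rank-initial and is the fixed-point set of a proper rank-initial self-embedding.
\item There is $\cN\models\ZFC$ with $\SSy_\cS(\cN)=(\cS,\cA)$, in which $\cS$ is rank-initial and is the fixed-point set of a non-trivial automorphism.
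\end{enumerate}
They are equivalent if $\cA$ is $\aleph_1$-generated, and also if $\cS\models V=L[a]$ for a set of ordinals $a$. If $\WC$ is consistent, then some model of cardinality $\aleph_2$ satisfies {\normalfont (a)} and none of the others.
\end{thm}
\begin{proof}
By Theorem \ref{transfer}, in all cardinalities each of (c) and (d) implies (b), and (b) implies (a). Under either hypothesis, Theorem \ref{main} leads from (a) to (c), and also to (d), using $u(l)=l+1$. The last assertion is Theorem \ref{sharp}(b).
\end{proof}

\begin{cor}
Assume that $\ZFC$ + ``there is a weakly compact cardinal'' is consistent. Then this theory does not decide whether $(V_\kappa,V_{\kappa+1})$ satisfies {\normalfont (b)} of Theorem \ref{characterization} for every weakly compact $\kappa$. The same holds for {\normalfont (c)} and for {\normalfont (d)}.
\end{cor}
\begin{proof}
All three statements hold under $\mathrm{GCH}$ by Theorem \ref{main}, and all fail in the model of Theorem \ref{natural}.
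\end{proof}

The obstruction lies entirely in prescribing the classes. If only the sets are prescribed, no hypothesis on size remains.

\begin{cor}
A model $\cS\models\ZFC$ of any cardinality expands to a model of $\WC$ iff it is a rank-cut of an elementary extension with properties {\normalfont (A)} and {\normalfont (B)} of the introduction.
\end{cor}
\begin{proof}
Given an expansion, pass to a countably generated measured subsystem by Lemma \ref{countable measured}, and apply Theorem \ref{main}. Conversely, by Theorem \ref{transfer}, the standard system of such an extension satisfies $\WC$.
\end{proof}

We do not know whether (b) and (d) of Theorem \ref{characterization} are equivalent to each other in all cardinalities.

\end{document}
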